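# A short proof of the Borsuk–Ulam theorem for free cyclic actions on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonçalves, Guaschi and Laass determined the free $\mathbb Z_n$-actions on closed surfaces for which every map to the plane identifies two points of some orbit. Their proof uses braid groups. We prove the full theorem in about a page, using only winding numbers and the first homology of a surface. The proof also shows that a forced coincidence can always be found between a point and its image under the element of order two. It extends to all finite abelian groups.

## 1. Introduction

Surfaces are closed and connected, maps are continuous, and homology has integer coefficients. We identify $\mathbb R^2$ with $\mathbb C$ and write $S^1$ for the unit circle. For a surface $N$, let $\delta_N\in H_1(N)$ be the unique element of order two if $N$ is non-orientable, and let $\delta_N=0$ if $N$ is orientable.

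Let $n\ge 2$, and let $\tau$ generate a free action of $\mathbb Z_n$ on a surface $M$. Let $p\colon M\to N=M/\langle\tau\rangle$ be the quotient covering, and let
$$\theta\colon H_1(N)\to\mathbb Z_n$$
be its monodromy. Thus a lift of a loop $\gamma$ that starts at $x$ ends at $\tau^{\theta(\gamma)}x$. The action has the **Borsuk–Ulam property** if no map $M\to\mathbb C$ is injective on every orbit.

**Theorem.** *The following are equivalent.*

- **(a)** *The action has the Borsuk–Ulam property.*
- **(b)** *$n$ is even, and for every map $f\colon M\to\mathbb C$ there is a point $x$ with $f(x)=f(\tau^{n/2}x)$.*
- **(c)** *$n\equiv 2\pmod 4$, $N$ is non-orientable, and $\theta(\delta_N)\neq0$.*

The equivalence of (a) and (c) is the main theorem of Gonçalves, Guaschi and Laass [3, Theorem 1.1]. There $N$ and $\theta$ are written $M_\tau$ and $(\theta_\tau)_{\mathrm{Ab}}$.

### Previous work

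The case $n=2$ is due to Gonçalves [1]. The case of orientable $N$ also follows from Petersen's work [7]: a finite covering of an orientable surface $N$ with solvable monodromy group embeds over $N$ in $N\times\mathbb R^2$. See Melikhov's account [6, §1].

To my knowledge, the only previous proof of the full equivalence (a)$\Leftrightarrow$(c) is the one in [3]. It has four parts.

1. Using the asphericity of configuration spaces, the problem is converted into one of lifting the monodromy to a subgroup $B_{\mathbb Z_n}(\mathbb R^2)$ of the braid group.
2. A presentation of this subgroup is derived from that of the pure braid group.
3. Lifts are defined case by case on presentations of $\pi_1(N)$. The hardest case is $4\mid n$ with $\theta(\delta_N)\ne0$. It requires special braids, obtained by analysing a model action on the torus with quotient the Klein bottle.
4. In the remaining case, lifts are excluded by a parity computation with the full twist.

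Gonçalves and González [2] later extended the criterion in part 1 to all finite groups. Gonçalves, Maués and Vendrúscolo [4] studied the property through $n$-valued maps, and showed that it fails for an action of $\mathbb Z_2\oplus\mathbb Z_2$ on the torus.

### What is new

The proof below needs none of these four parts. It rests on a direct reduction to the involution in the group.

There is always a map $u\colon M\to S^1$ that separates all points of each orbit, except for the pairs $\{x,\tau^{n/2}x\}$ when $n$ is even. If a second map $v\colon M\to S^1$ takes opposite values on these pairs, then
$$f=nu+v$$
is injective on every orbit. Conversely, any map that is injective on every orbit yields such a $v$. Finally, $v$ exists exactly when $\frac n2\,\theta(\delta_N)=0$.

This one argument proves both directions, with no cases according to the genus. It also gives statement (b) and the extension to abelian groups in Section 4, neither of which appears in [3].

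The two lemmas we use are elementary forms of classical facts, and we prove both in full. Lemma 1 is the criterion for a flat complex line bundle to be trivial. Lemma 2 reflects the naturality of the first Stiefel–Whitney class under coverings. Adding a small second map to separate the remaining points is the familiar idea of cabling; towers of coverings and maps to circles also underlie Petersen's result.

### Background used

We use only the following textbook facts.

- **(F1)** A surface $N$ can be triangulated. The torsion subgroup of $H_1(N)$ is $\{0,\delta_N\}$, so $H_1(N)/\langle\delta_N\rangle$ is free abelian. If $N$ is non-orientable, it has no non-zero simplicial $2$-cycle. For the homology statements, see [5, Examples 2.36 and 2.37].
- **(F2)** Every homomorphism $H_1(N)\to H_1(S^1)=\mathbb Z$ is induced by a map $N\to S^1$ [5, Proposition 1B.9].
- **(F3)** If the winding number of a map $M\to S^1$ along every loop is divisible by $n$, then the map has a continuous $n$-th root. This is the lifting criterion [5, Proposition 1.33] for the covering $z\mapsto z^n$.

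## 2. Two lemmas

Put $\zeta=e^{2\pi i/n}$.

**Lemma 1.** *Let $\lambda$ be an $n$-th root of unity. There is a map $u\colon M\to S^1$ with $u\circ\tau=\lambda u$ if and only if $\lambda^{\theta(\delta_N)}=1$.*

*Proof.* Consider any maps $u\colon M\to S^1$ and $g\colon N\to S^1$ with $u^n=g\circ p$. Along a lift of a loop $\gamma$ in $N$, the argument of $u$ changes by $2\pi g_*(\gamma)/n$. So if the lift starts at $x$, then
$$u(\tau^{\theta(\gamma)}x)=\zeta^{g_*(\gamma)}\,u(x).\tag{1}$$

Suppose that $u\circ\tau=\lambda u$. Then $u^n$ is $\tau$-invariant, so $u^n=g\circ p$ for some $g$. Since $\mathbb Z$ is torsion-free, $g_*(\delta_N)=0$. Applying (1) to a loop representing $\delta_N$ gives $\lambda^{\theta(\delta_N)}=1$.

Conversely, suppose that $\lambda^{\theta(\delta_N)}=1$. Then the homomorphism $\gamma\mapsto\lambda^{\theta(\gamma)}\in\langle\zeta\rangle$ factors through the free abelian group $H_1(N)/\langle\delta_N\rangle$. It therefore lifts through the surjection $\mathbb Z\to\langle\zeta\rangle$, $k\mapsto\zeta^k$. By (F2), there is a map $g\colon N\to S^1$ with
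$$\zeta^{g_*(\gamma)}=\lambda^{\theta(\gamma)}\quad\text{for all }\gamma\in H_1(N).$$
If $\gamma$ is the projection of a loop in $M$, then $\theta(\gamma)=0$, so $n$ divides $g_*(\gamma)$. By (F3), $g\circ p=u^n$ for some $u\colon M\to S^1$. Given $x\in M$, let $\gamma$ be the projection of a path from $x$ to $\tau x$. Then $\theta(\gamma)=1$, and (1) gives $u(\tau x)=\lambda u(x)$. $\square$

**Lemma 2.** *If $q\colon N'\to N$ is an $m$-sheeted covering of surfaces, then $q_*(\delta_{N'})=m\,\delta_N$.*

*Proof.* Triangulate $N$, orient the triangles arbitrarily, and let $c$ be their sum. Each edge lies in exactly two triangles, so $z=\frac12\partial c$ is an integral $1$-cycle, and $2[z]=0$. We claim that $[z]=\delta_N$. By (F1), it suffices to check that $[z]\ne0$ when $N$ is non-orientable. If $z=\partial b$, then $c-2b$ is a $2$-cycle with all coefficients odd, which (F1) excludes.

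Now lift the oriented triangles to $N'$, and let $c'$ be the sum of all the lifts. The same claim gives $\delta_{N'}=[\frac12\partial c']$. Since $q$ sends $c'$ to $mc$, it sends $\frac12\partial c'$ to $mz$. $\square$

## 3. Proof of the theorem

**Step 1: the map $u$.** Since $2\delta_N=0$, we have $(\zeta^2)^{\theta(\delta_N)}=1$. By Lemma 1 there is a map $u\colon M\to S^1$ with
$$u\circ\tau=\zeta^2u.$$
If $n$ is odd, then $\zeta^2$ has order $n$, so $u$ is injective on every orbit. In that case (a), (b) and (c) are all false.

From now on let $n=2m$ and $\sigma=\tau^m$. Call a map $v\colon M\to S^1$ *odd* if $v\circ\sigma=-v$. We show that each of (a), (b) and (c) fails exactly when an odd map exists.

**Step 2: conditions (a) and (b).** If (a) fails, then clearly (b) fails. If (b) fails for a map $f$, then
$$v=\frac{f-f\circ\sigma}{|f-f\circ\sigma|}$$
is an odd map.

Now suppose that $v$ is any odd map, and put $f=nu+v$. Since $u\circ\sigma=u$, we have
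$$|f(\tau^m x)-f(x)|=|-2v(x)|=2.$$
If $0<k<n$ and $k\neq m$, then $\zeta^{2k}$ is an $n$-th root of unity other than $1$. Hence $|\zeta^{2k}-1|\ge2\sin(\pi/n)\ge4/n$, and
$$|f(\tau^kx)-f(x)|\ \ge\ n\,|\zeta^{2k}-1|-2\ \ge\ 2.$$
So $f$ is injective on every orbit, and (a) fails.

**Step 3: condition (c).** Let $N'=M/\langle\sigma\rangle$, and let $q\colon N'\to N$ be the natural $m$-sheeted covering. Choose a loop $\gamma$ in $N'$ representing $\delta_{N'}$, and a lift $\tilde\gamma$ of it to $M$.

By Lemma 1, applied to the free involution $\sigma$ with $\lambda=-1$, an odd map exists if and only if $\tilde\gamma$ is closed. The path $\tilde\gamma$ is also a lift of $q\circ\gamma$, which represents $m\,\delta_N$ by Lemma 2. Therefore
$$\text{an odd map exists}\iff m\,\theta(\delta_N)=0.$$
Since $2\theta(\delta_N)=0$, the right-hand side holds exactly when $m$ is even or $\theta(\delta_N)=0$. As $\delta_N=0$ for orientable $N$, this is precisely the failure of (c). $\blacksquare$

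**Example.** The model action used in [3, §4] for $4\mid n$ is $\tau(a,b)=(-a,\,a+b+\frac1n)$ on $\mathbb R^2/\mathbb Z^2$. Here $\sigma(a,b)=(a,b+\frac12)$, and the map $nu+v$ can be taken to be
$$f(a,b)=n\,e^{2\pi i(a+2b)}+e^{2\pi ib}.$$

## 4. Finite abelian groups

The same argument shows that the group need not be cyclic.

**Proposition.** *Let an abelian group $G$ of order $n\ge2$, written multiplicatively, act freely on a surface $M$. Let $N=M/G$, let $\theta\colon H_1(N)\to G$ be the monodromy, and put $s=\theta(\delta_N)$. The action has the Borsuk–Ulam property if and only if $n\equiv2\pmod4$ and $s\ne1$.*

*Proof.* Let $\chi_1,\dots,\chi_r$ be the characters of $G$ that are trivial on $s$. Their values are $n$-th roots of unity, and their common kernel is $\langle s\rangle$. For each $j$ there is a map $u_j\colon M\to S^1$ with
$$u_j(ax)=\chi_j(a)\,u_j(x)\quad\text{for all }a\in G,\ x\in M.$$
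To see this, repeat the last paragraph of the proof of Lemma 1, with $\chi_j(\theta(\gamma))$ in place of $\lambda^{\theta(\gamma)}$ and with a path from $x$ to $ax$.

Suppose that $s\neq1$. Then $s$ is a free involution, and $M/\langle s\rangle\to N$ has $n/2$ sheets. As in Step 3, a map $v\colon M\to S^1$ with $v\circ s=-v$ exists if and only if $s^{n/2}=1$, that is, if and only if $4\mid n$. If $n\equiv2\pmod 4$, it follows that $f-f\circ s$ has a zero for every $f\colon M\to\mathbb C$. So the Borsuk–Ulam property holds.

In the remaining cases, put $u_{r+1}=v$ if $s\ne1$, and $u_{r+1}=1$ if $s=1$. Define
$$f=\sum_{j=1}^{r+1}\varepsilon^ju_j,\qquad \varepsilon=\frac1{n+1}.$$
Let $a\in G$ with $a\neq1$. If $a\neq s$, let $j$ be the least index with $\chi_j(a)\ne1$. If $a=s$, let $j=r+1$. In both cases $u_i\circ a=u_i$ for $i<j$, and $|u_j(ax)-u_j(x)|\ge4/n$ for all $x$. Hence
$$|f(ax)-f(x)|\ \ge\ \varepsilon^j\Big(\frac4n-\frac{2\varepsilon}{1-\varepsilon}\Big)=\frac{2\varepsilon^j}{n}>0.$$
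So $f$ is injective on every orbit. $\square$
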